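# Finite one dimensional impenetrable Bose systems: The universal correction to the occupation numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading ground state occupation numbers $\lambda_j$ of $N$ impenetrable bosons in one dimension are of order $\sqrt N$. On numerical evidence, Forrester, Frankel, Garoni and Witte suggested that the next term is the same constant on a circle and in a harmonic trap. We prove this, and extend it to every analytic trap in which the gas fills one interval with simple turning points. Uniformly for $j=o(N)$ we find $\lambda_j=a_j\sqrt N+b+o(1)$, where $b$ is the finite part of the integral of the density matrix of the infinite gas. More generally, all occupation numbers are determined up to an error that vanishes uniformly in $j$, and those of order one do not depend on the trap. We also show that $a_0$ is smaller in every such trap than on the circle, and that this bound is sharp.

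## I. Introduction

Ultra cold atoms in a tight wave guide can repel one another so strongly that they behave as impenetrable bosons on a line [1], and this regime has been reached in the laboratory [2]. Girardeau [3] showed that the ground state is then the modulus of a free Fermi ground state. The bosons differ from the fermions in their occupation numbers, the eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ of the one body density matrix.

For $N$ particles on a circle, Lenard [4] wrote the density matrix as a Toeplitz determinant and found that $\lambda_0=O(\sqrt N)$. Dyson's conjecture for the coefficient of $\sqrt N$ was proved by Claeys and Krasovsky [5]. For the harmonic trap, Forrester, Frankel, Garoni and Witte [6] obtained the large $N$ density matrix by a log-gas argument and inferred that $\lambda_j\sim a_j\sqrt N$ for fixed $j$. At fixed distinct points their formula was proved by Krasovsky [7], and Gangardt [8] calculated corrections with replicas. The underlying Hankel determinants have since been treated for general one-cut weights, with singularities that are separated [9] or that merge in the bulk [10]. For general traps, Brun and Dubail [11] derived the leading form of the density matrix from conformal field theory, and Colcelli et al. [12] deduced the $\sqrt N$ law from it.

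The numerical fits in [6] also contain a constant term. It is close to $-0.57$ for the three lowest modes on the circle and to $-0.56$ for the two lowest orbitals in the harmonic trap, and the authors suggested that it is universal. To our knowledge this has remained open. Expansions at fixed distinct points do not give the constant, because it comes from separations of a few interparticle spacings.

Let $\lambda_j^C$ and $a_j^C$ refer to the circle. For each trap in the class defined in Section III A, we prove that

$$\sup_{j\ge0}\Big|\lambda_j-\lambda_j^C-(a_j-a_j^C)\sqrt N\Big|\to0\qquad(N\to\infty).\tag{1}$$

Moreover, both on the circle and in the trap,

$$\lambda_j=a_j\sqrt N+b+o(1)\quad\text{uniformly for }0\le j\le j_N,\ \text{ whenever } j_N/N\to0 .\tag{2}$$

The $a_j$ are the eigenvalues of the kernel (13). The constant $b$ is given by (6) and depends neither on $j$ nor on the trap.

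Section II treats the circle, where (2) follows quickly from an error bound in [5]. Section III, together with the Appendix, treats the trapped systems and contains most of the work. Section IV has concluding remarks. Throughout, $N$ is large, $C$ and $c$ are positive constants independent of $N$, and $f\asymp g$ means $cg\le f\le Cg$.

## II. Impenetrable bosons on a circle

### A. Properties of the density matrix

Dilation does not change occupation numbers, so we take the circumference to be $N$. The density matrix at separation $u$ then satisfies $0\le\rho^C(u)\le1$. By [4], $N\rho^C(u)$ is the Toeplitz determinant of order $N-1$ with symbol $|z-e^{it}||z-e^{-it}|$, where $t=\pi u/N$. With $G$ the Barnes function, put

$$A^C(u)=C_0\Big|\frac N\pi\sin\frac{\pi u}N\Big|^{-1/2},\qquad C_0=\frac{G^4(3/2)}{\sqrt{2\pi}} .\tag{3}$$

Theorem 1.11 of [5], together with [13] for $t$ away from zero, states that $\rho^C(u)=A^C(u)(1+O(1/|u|))$ uniformly for $u_0\le|u|\le N/2$, for some fixed $u_0$. Hence $B^C=\rho^C-A^C$ obeys

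$$|B^C(u)|\le C|u|^{-1/2}(1+|u|)^{-1},\qquad |u|\le N/2 .\tag{4}$$

We also need Lenard's expansion [4]. Suppose a Slater determinant has one sign when the particles are ordered, and let $K$ be its Fermi density matrix. The density matrix of its modulus is, for $x<y$,

$$\rho(x,y)=\sum_{k\ge0}\frac{(-2)^k}{k!}\int_{[x,y]^k}\det\begin{pmatrix}K(x,y)&K(x,t_l)\\K(t_i,y)&K(t_i,t_l)\end{pmatrix}_{i,l=1}^{k}dt_1\cdots dt_k .\tag{5}$$

By Hadamard's inequality this is continuous in $K$ in the supremum norm, uniformly for bounded $K$ and bounded $y-x$.

Let $\varrho(x-y)$ be the even function given by (5) with $K(x,y)=\sin\pi(x-y)/\pi(x-y)$. This is the density matrix of the infinite gas at unit density, which Jimbo et al. [14] expressed through a Painlevé V transcendent. Define

$$\beta(u)=\varrho(u)-\frac{C_0}{\sqrt{|u|}},\qquad b=\int_{-\infty}^{\infty}\beta(u)\,du .\tag{6}$$

On the circle $K=\sin\pi u/(N\sin(\pi u/N))$, so $B^C(u)\to\beta(u)$ for each $u\ne0$. Thus $\beta$ also obeys the bound (4), the integral $b$ converges absolutely, and dominated convergence gives

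$$\int_{-N/2}^{N/2}|B^C(u)-\beta(u)|\,du\to0 .\tag{7}$$

### B. Occupation numbers

The occupation numbers are the Fourier coefficients $c_n(N)$ of $\rho^C$. Those of $A^C$ are beta integrals [6]. Writing $\hat\beta(k)=\int\beta(u)e^{-iku}du$, we obtain from (7), uniformly in $n\in\mathbb Z$,

$$c_n(N)=\alpha_n\sqrt N+\hat\beta(2\pi n/N)+o(1),\qquad \alpha_n=C_0\frac{\Gamma(|n|+1/4)}{\Gamma(|n|+3/4)} .\tag{8}$$

In decreasing order the leading coefficients are $a_j^C=\alpha_{\lceil j/2\rceil}\asymp(j+1)^{-1/2}$.

To deduce (2), choose $n_N$ with $(j_N+1)/n_N\to0$ and $n_N/N\to0$. For $|n|\le n_N$ we may replace $\hat\beta$ in (8) by $\hat\beta(0)=b$. The other modes have occupation $O(\sqrt{N/n_N})$, so they are not among the $j_N+1$ largest. This proves (2) on the circle.

We will also use the fact that the higher occupations vary slowly. With $r=\lceil N^{3/8}\rceil$,

$$\lambda^C_{j-r}-\lambda^C_{j+r}\to0,\qquad (a^C_{j-r}-a^C_{j+r})\sqrt N\to0\qquad\text{uniformly for }j\ge N^{3/5}.\tag{9}$$

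The second statement holds because $r\sqrt N j^{-3/2}=O(N^{-1/40})$. The same estimate, with (8) and the uniform continuity of $\hat\beta$, gives $\epsilon_N\to0$ such that $|c_n-c_{n'}|\le\epsilon_N$ whenever $N^{3/5}/3\le n\le n'\le n+2r$.

For the first statement we may suppose $\lambda^C_{j-r}>0$. Let $n$ be the largest index with $c_n\ge\lambda^C_{j-r}$, so that $2n\ge j-r$. The numbers $c_{n+1},\dots,c_{n+2r}$ are not among the $j-r+1$ largest, and each is at least $\lambda^C_{j-r}-\epsilon_N$. Hence $\lambda^C_{j+r}\ge\lambda^C_{j-r}-\epsilon_N$.

## III. Impenetrable bosons trapped in a well

### A. The wave function

#### 1. The traps and their natural coordinate

We consider the Hamiltonian

$$H=\sum_{j=1}^N\Big(-\frac1{N^2}\frac{\partial^2}{\partial x_j^2}+V(x_j)\Big),\tag{10}$$

where $V$ is smooth and tends to $+\infty$ as $|x|\to\infty$. Define $E_F$ by $\int\sqrt{(E_F-V)_+}\,dx=\pi$. We assume that $V<E_F$ on an interval $(x_-,x_+)$, that $V>E_F$ outside $[x_-,x_+]$, that $V'(x_\pm)\ne0$, and that $V$ is analytic near $[x_-,x_+]$. Neither convexity nor symmetry is required. For $V\propto x^2,x^4,\dots$ a dilation removes the factor $N^{-2}$, so the fixed traps with these potentials are included.

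As in [11], we use the classical time of flight as an angle, and set

$$X=-\cos\Big(\nu\int_{x_-}^x\frac{dt}{\sqrt{E_F-V(t)}}\Big),\tag{11}$$

with $\nu$ chosen so that the angle is $\pi$ at $x_+$. Near $x_\pm$ the angle differs from its end value by $\sqrt{|x-x_\pm|}$ times a nonvanishing analytic function. Therefore $x\mapsto X$ extends to an analytic diffeomorphism onto a neighbourhood of some interval $J=[-1-\delta,1+\delta]$. Write $m(X)=(dX/dx)^2$. Then

$$V-E_F=\frac{\nu^2(X^2-1)}{m(X)},\qquad\text{and we put}\qquad\psi(X)=\frac{\nu\sqrt{|1-X^2|}}{\pi\, m(X)} .\tag{12}$$

On $[-1,1]$ we have $\psi\,dX=\pi^{-1}\sqrt{E_F-V}\,dx$, which is a probability measure. The numbers $a_0\ge a_1\ge\dots$ in (1) and (2) are the eigenvalues of the compact positive operator on $L^2(-1,1)$ with kernel

$$\mathcal K(X,Y)=C_0\frac{(\psi(X)\psi(Y))^{1/4}}{|X-Y|^{1/2}} .\tag{13}$$

This is the kernel of [11], written in the variable $X$. For the harmonic trap $\psi=(2/\pi)\sqrt{1-X^2}$, and it is the kernel of [6].

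#### 2. Reduction to a log-gas

Define, with cuts along $(-\infty,1]$,

$$g(z)=\int_{-1}^1\log(z-t)\psi(t)\,dt,\qquad \phi(z)=\int_1^z\frac{\nu\sqrt{t^2-1}}{m(t)}\,dt,\qquad W=2(g+\phi).$$

The jumps of $g$ and $\phi$ cancel, so $W$ is analytic near $J$ and real on it. Also $\operatorname{Re}\phi$ vanishes on $[-1,1]$ and is positive on the rest of $J$. Let $\Phi$ be the normalized wave function on $J^N$ given by

$$\Phi\propto\prod_{j<k}(X_k-X_j)\prod_je^{-NW(X_j)/2},\tag{14}$$

and let $K_N$ be its Fermi density matrix. We regard $\Phi$ as a function of the $x_j$ through the unitary map $f(X)\mapsto\sqrt{dX/dx}\,f(X(x))$. We now show that it is within $O(1/N)$ of the Fermi ground state $\Psi$ of (10). The calculation is an exact form of the collective field description of Jevicki and Sakita [15].

The unitary map turns $-\partial_x^2$ into $-\partial_Xm\,\partial_X+U_0(X)$, with $U_0$ analytic. Put

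$$\Theta(z)=\sum_j\frac1{z-X_j}-Ng'(z).$$

Near $z=X_j$,

$$\Theta-N\phi'=\frac1{z-X_j}+\partial_j\log\Phi+(z-X_j)\,\partial_j^2\log\Phi+\cdots .$$

Taking residues inside a fixed contour around $J$ therefore gives

$$\frac13\oint m\,(\Theta-N\phi')^3\frac{dz}{2\pi i}=\sum_j\Big(\frac{\partial_jm(X_j)\partial_j\Phi}{\Phi}+\frac{m''(X_j)}6\Big).$$

With $U_1=U_0+m''/6$, it follows that

$$\frac{H\Phi}\Phi=\oint\Big[-\frac{m}{3N^2}(\Theta-N\phi')^3+\Big(V+\frac{U_1}{N^2}\Big)(\Theta+Ng')\Big]\frac{dz}{2\pi i}.$$

Now expand in $\Theta$, which is analytic outside the contour and is $O(z^{-2})$ at infinity. By (12), $m\phi'^2=V-E_F$, so the linear terms not involving $U_1$ reduce to $E_F\oint\Theta\,dz=0$. Since $m\phi'=\nu\sqrt{z^2-1}$, the quadratic term vanishes on moving the contour to infinity. This is the purpose of the coordinate (11). For a real constant $E'$ we are left with

$$(H-E')\Phi=\frac{\Phi}{N^2}\oint\Big(U_1\Theta-\frac m3\Theta^3\Big)\frac{dz}{2\pi i}.\tag{15}$$

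On the contour, the moments of $\Theta$ with respect to $|\Phi|^2$ are bounded uniformly in $N$. Indeed the mean is bounded (Appendix, part 3). By the Christoffel–Darboux formula, a statistic $\sum f(X_j)$ has variance at most $|J|^2\|f'\|_\infty^2$. Theorem 3.1 of [16] then bounds the probability that it deviates from its mean by $y$ or more by $2\exp[-c\min(y^2/\mathrm{Var},\,y/\|f\|_\infty)]$. Hence the right side of (15) has norm $O(N^{-2})$.

Multiply $\Phi$ by $\prod\chi(X_j)$, where $\chi$ is smooth, is supported inside $J$, and equals one near $[-1,1]$. The errors this introduces are exponentially small, because $K_N$ and its derivatives are exponentially small where $\chi\ne1$ (Appendix, part 3). Thus $H$, acting on antisymmetric functions, has an eigenvalue within $CN^{-2}$ of $E'$.

The one particle levels near $E_F$ obey the Bohr–Sommerfeld rule $\int\sqrt{(\varepsilon_k-V)_+}\,dx=\pi(k+\frac12)/N+O(N^{-2})$ [17]. The gap above the ground state energy $E_0$ is therefore at least $c/N$. So either $|E'-E_0|\le CN^{-2}$ or $E'-E_0\ge c/(2N)$.

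To exclude the second case, consider

$$V_t=c_t\big[(1-t)(x-x_-)(x-x_+)+t(V-E_F)\big],\qquad0\le t\le1,$$

with $c_t>0$ chosen so that the Fermi level is zero. These traps belong to our class, and the constants above are uniform in $t$. The difference $E'-E_0$ is continuous in $t$. It vanishes at $t=0$, where (14) is the restriction of the exact harmonic ground state. The first case therefore holds at $t=1$, and the gap gives $\|\Phi-\Psi\|=O(1/N)$ for a suitable sign of $\Psi$.

The same bound holds for $|\Phi|-|\Psi|$. The numbers $\sqrt{\lambda_j}$ are the singular values of the map $f\mapsto\sqrt N\int f(x)|\Psi|(x,\cdot)\,dx$. Replacing $\Psi$ by $\Phi$ thus changes each of them by $O(N^{-1/2})$. We will see that the occupations of $|\Phi|$ are $O(\sqrt N)$, so each $\lambda_j$ changes by $O(N^{-1/4})$, uniformly in $j$. It suffices to prove (1) and (2) for $|\Phi|$, to which $\rho$ and $\lambda_j$ refer from now on.

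### B. Global asymptotics of the density matrix

#### 1. The interior of the gas

Let $Z_n=\frac1{n!}\int_{J^n}\prod_{j<k}(t_k-t_j)^2\prod_je^{-NW(t_j)}dt_j$. Let $\langle\cdot\rangle$ be the corresponding average for $n=N-1$, and put $p(z)=\prod_{j=1}^{N-1}(z-t_j)$. Then

$$\rho(X,Y)=e^{-N(W(X)+W(Y))/2}f_N(X,Y),\qquad f_N(z,z')=\frac{Z_{N-1}}{Z_N}\big\langle|p(z)p(z')|\big\rangle .\tag{16}$$

We measure position by particle number, setting

$$\xi=N\int_{-1}^X\psi,\qquad \xi'=N\int_{-1}^Y\psi,\qquad u=\xi-\xi' .$$

Let $\bar\xi$ be the distance from $\xi$ to $\{0,N\}$, and put $\ell=\min(\bar\xi,\bar\xi')$ and $L=\max(\bar\xi,\bar\xi')$. Let $d_z$ be the distance from $z$ to $\{\pm1\}$. By (12), throughout $J$,

$$d_X\asymp(\bar\xi/N)^{2/3},\qquad\psi(X)\asymp(\bar\xi/N)^{1/3},\qquad|X-Y|\asymp N^{-2/3}|u|(L+|u|)^{-1/3}.\tag{17}$$

Finally put $s=\min(\ell,|u|)$. In the Appendix we prove that there is a constant $s_0$ such that, uniformly for $X,Y\in(-1,1)$,

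$$\rho(X,Y)=\sqrt N\,\mathcal K(X,Y)\Big(1+O\Big(\frac{\log s}s\Big)\Big)\qquad\text{if }s\ge s_0,\tag{18}$$

$$K_N(X,Y)=\frac{\sin\pi u}{\pi(X-Y)}+O(1/d_X)\qquad\text{if }\bar\xi\ge s_0,\ |X-Y|\le d_X/2 .\tag{19}$$

#### 2. The turning points

We next bound $\rho$ at and beyond the turning points, by an argument of Bernstein–Walsh type. Let $I=[-1+d_0,1-d_0]$, where $d_0$ is a fixed multiple of $N^{-2/3}$ large enough that $\bar\xi\ge s_0$ on $I$. On $I\times I$,

$$\rho(X,Y)\le C\sqrt N(d_Xd_Y)^{1/8}|X-Y|^{-1/2}.\tag{20}$$

For $|u|\ge s_0$ this follows from (18). For $|u|<s_0$ it follows from $\rho(X,Y)^2\le K_N(X,X)K_N(Y,Y)$ and (19).

Put $\omega(z)=z+\sqrt{z^2-1}$ and $\omega_0(z)=\omega(z/(1-d_0))$. The Green potential of the charge lying outside $I$ is

$$\mathcal G(z)=\int_{[-1,1]\setminus I}\log\Big|\frac{1-\omega_0(z)\omega_0(t)}{\omega_0(z)-\omega_0(t)}\Big|\,\psi(t)\,dt .$$

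With $w=\omega_0(t)$, the logarithm lies between $0$ and $\log\big(|w|+(w^2-1)/|\omega_0(z)-w|\big)$. Here $1\le|w|\le1+C\sqrt{d_0}$ and $\psi\,dt\le Cd_0|dw|$. Hence $0\le N\mathcal G\le CNd_0^{3/2}\le C$.

The function

$$\Omega(z)=N\operatorname{Re}g(z)+N\mathcal G(z)+\tfrac14\log\big|1-(1-\sqrt{d_0})\,\omega_0(z)^{-2}\big|$$

is continuous, is harmonic off $I$, and equals $N\log|z|+O(1)$ at infinity. On $J$ its last term is $\frac18\log(d_z+d_0)+O(1)$.

The logarithm of an average of moduli of polynomials is subharmonic. Therefore

$$\log f_N(z,z')+\tfrac12\log|z-z'|-\Omega(z)-\Omega(z')$$

is subharmonic in each variable off $I$, and it tends to $-\infty$ at infinity because $p$ has degree $N-1$. On $I\times I$ it is at most $\frac12\log N+C$, by (20). The maximum principle, applied in each variable in turn, gives on all of $J\times J$

$$\rho(X,Y)\le C\sqrt N\,\frac{[(d_X+d_0)(d_Y+d_0)]^{1/8}}{|X-Y|^{1/2}}\,e^{-N\operatorname{Re}[\phi(X)+\phi(Y)]}.\tag{21}$$

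#### 3. Comparison with the circle

The unitary change to the variable $\xi$ divides kernels by $N\sqrt{\psi(X)\psi(Y)}$. Let $\tilde\rho$ and $A$ be the images of $\rho$ and $\sqrt N\mathcal K$. On $(0,N)^2$, by (17),

$$A(\xi,\xi')=C_0\frac{\big(\frac{dX}{d\xi}\frac{dY}{d\xi'}\big)^{1/4}}{|X-Y|^{1/2}}\asymp A_0:=(\ell L)^{-1/12}(L+|u|)^{1/6}|u|^{-1/2}.\tag{22}$$

We identify $(0,N)$ with the circle of Section II, and extend $A$, $A^C$, $B^C$ and $\rho^C$ by zero beyond the turning points. There $N\operatorname{Re}\phi=\pi\bar\xi$. Put $B=\tilde\rho-A$. From (18) and (21) we have everywhere

$$|B|\le CA_0\,(1+1/\ell)^{1/6}(1+s)^{-11/12}.\tag{23}$$

Call a pair $(\xi,\xi')$ *near* if $|u|\le\ell/2$, and *far* otherwise. For near pairs $L\asymp\ell$, so (23) and (4) give

$$|B|+|B^C|\le C|u|^{-2/3}(1+|u|)^{-3/4}.\tag{24}$$

For far pairs $|u|\ge L/3$, and the distance on the circle, when defined, is also at least $L/3$. For these pairs

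$$A_0+A^C\le C\ell^{-1/12}L^{-5/12},\qquad |B|+|B^C|\le C\ell^{-1/4}(1+\ell)^{-3/4}L^{-5/12}.\tag{25}$$

Let $\mathcal F$ be the part of $B-B^C$ on the near pairs for which $\ell\ge\log N$ or $|u|\le1/\log N$. Let $\mathcal E$ be the rest, so that

$$\tilde\rho=A+B^C+\mathcal E+\mathcal F .\tag{26}$$

For fixed $u\ne0$ we have $\sup_\xi|\mathcal F(\xi,\xi-u)|\to0$. Inside the gas this holds because (19) and (5) give $\tilde\rho\to\varrho(u)$ uniformly for $\ell\ge\log N$, while $A\to C_0|u|^{-1/2}$ and $B^C\to\beta(u)$. Outside the gas it follows from (21). The bound (24) is integrable in $u$, so Schur's test and dominated convergence give $\|\mathcal F\|\to0$.

On the remaining near pairs, (24) is at most $C\log^3N$ times the last expression in (25). Hence

$$|\mathcal E(\xi,\xi')|\le C\log^3\!N\,[v_1(\xi)v_2(\xi')+v_2(\xi)v_1(\xi')],\tag{27}$$

where $v_1=\bar\xi^{-1/4}(1+\bar\xi)^{-3/4}$ and $v_2=\bar\xi^{-5/12}$. Since $\|v_1\|_2\le C$ and $\|v_2\|_2\le CN^{1/12}$, the Hilbert–Schmidt norm of $\mathcal E$ is $O(N^{1/12}\log^3N)$. This bound is not small, so the effect of the edges on the eigenvalues will need a separate argument.

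Lastly we estimate $D=A-A^C$. On $(0,N)^2$,

$$|D|+\bar\xi\,|\partial_\xi D|\le C\ell^{-1/12}L^{-5/12}.$$

To see this, note from (12) that $|d^kX/d\xi^k|\le C_k\bar\xi^{1-k}\,dX/d\xi$. For far pairs the claim follows from (25), since $\partial_\xi\log A$ and $\partial_\xi\log A^C$ are $O(1/\bar\xi)$. For near pairs, $|u|^{1/2}A$ and $|u|^{1/2}A^C$ are smooth and symmetric, equal $C_0$ on the diagonal, and have second derivatives $O(\ell^{-2})$. Their gradients therefore vanish on the diagonal, which gives $|D|\le C|u|^{3/2}\ell^{-2}$ and $|\partial_\xi D|\le C|u|^{1/2}\ell^{-2}$. Integration in $\xi'$ now yields

$$\|D(\xi,\cdot)\|_2+\bar\xi\,\|\partial_\xi D(\xi,\cdot)\|_2\le C(N/\bar\xi)^{1/12}.\tag{28}$$

### C. Occupation numbers as $N\to\infty$

#### 1. The orbitals with $j\ge N^{3/5}$

Divide the part of $(0,N)$ where $\bar\xi\ge1$ into $O(N^{1/3}\log N)$ intervals of length at most $N^{-1/3}\bar\xi$. On each interval replace $D(\xi,\cdot)$ by its value at one end, and for $\bar\xi<1$ replace it by zero. The resulting operator has rank at most $r/2$, with $r$ as in (9). By (28) it differs from $D$ by $O(N^{1/6})$ in Hilbert–Schmidt norm, and hence from $D+\mathcal E$ by the same amount.

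An operator with Hilbert–Schmidt norm $h$ is within $h/\sqrt k$ of an operator of rank $k$. So both $D$ and $D+\mathcal E$ are within $O(N^{1/6}r^{-1/2})=o(1)$, in operator norm, of operators of rank at most $r$. Since $\tilde\rho-\rho^C=D+\mathcal E+\mathcal F$, Weyl's inequalities give

$$\lambda^C_{j+r}-o(1)\le\lambda_j\le\lambda^C_{j-r}+o(1).$$

The same holds with $a_j\sqrt N$ and $a^C_j\sqrt N$ in place of $\lambda_j$ and $\lambda^C_j$. By (9),

$$\lambda_j=\lambda_j^C+o(1),\qquad a_j\sqrt N=a_j^C\sqrt N+o(1)\qquad\text{uniformly for }j\ge N^{3/5}.\tag{29}$$

#### 2. The orbitals with $j\le N^{3/5}$

By (29) and monotonicity there is a $\Lambda\asymp N^{1/5}$ with $a_j\sqrt N\ge5\Lambda$ for all $j\le N^{3/5}$. Let $\Pi$ be the spectral projection of $A$ for $[\Lambda,\infty)$, and let $\Pi^\perp=1-\Pi$. Each unit vector in the range of $\Pi$ has the form

$$f=A^Cf_1+Df_1,\qquad\|f_1\|\le1/\Lambda .\tag{30}$$

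We draw two consequences.

First, such vectors vary slowly on the scale of the particle spacing. Let $\mathsf T_u$ be the rotation of the circle through a fixed distance $u$. The Fourier coefficients in (8) show that $\|(\mathsf T_u-1)A^C\|\le C\sqrt{|u|}$. Also $\|(\mathsf T_u-1)D\|\le C_uN^{1/12}$, on using the first term of (28) for $\bar\xi\le2|u|+1$ and the second term elsewhere. So $\|(\mathsf T_u-1)\Pi\|\to0$ for each $u$. By (7) and dominated convergence,

$$\|(B^C-b)\Pi\|\le\int|\beta(u)|\,\|(\mathsf T_u-1)\Pi\|\,du+o(1)\to0 .\tag{31}$$

Second, such vectors are small near the turning points. Splitting $A^C$ at $|u|=1$ and using Young's inequality gives $\|A^Cv_1\|_2\le C\log^{3/2}N$. Then (28) and (30) give

$$\int v_1|f|\le\frac1\Lambda\Big(\|A^Cv_1\|_2+CN^{1/12}\!\int v_1\bar\xi^{-1/12}d\xi\Big)\le\frac{CN^{1/12}}\Lambda .$$

It follows from (27) that $\|\Pi\mathcal E\Pi\|$ and $\|\mathcal E\|^2/\Lambda$ are both $O(N^{-1/30}\log^6N)$.

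Together with (26) and (31), this shows that in operator norm

$$\tilde\rho=(A+b)\Pi+\Pi^\perp(A+B^C+\mathcal E)\Pi^\perp+(\Pi\mathcal E\Pi^\perp+\Pi^\perp\mathcal E\Pi)+o(1).$$

As a quadratic form, the last bracket lies between $\pm(\|\mathcal E\|^2\Lambda^{-1}\Pi+\Lambda\Pi^\perp)$. Hence, for some $\epsilon_N\to0$,

$$(A+b-\epsilon_N)\Pi-3\Lambda\Pi^\perp\le\tilde\rho\le(A+b+\epsilon_N)\Pi+3\Lambda\Pi^\perp .$$

The min-max principle gives

$$|\lambda_j-a_j\sqrt N-b|\le\epsilon_N\qquad\text{for all }j\le N^{3/5}.\tag{32}$$

The same estimate holds on the circle by Section II B, so (32) gives (1) for $j\le N^{3/5}$. For larger $j$, (1) follows from (29). Finally, (1) transfers (2) from the circle to the trap. This completes the proof of (1) and (2).

Equations (29) and (8) also determine the occupations of order one. The infinite gas has momentum distribution $c(k)=C_0\sqrt{2\pi/|k|}+\hat\beta(k)$. For each $\mu>0$ and every trap in our class, $\lambda_{\lfloor\mu N\rfloor}$ tends to the value at $\mu$ of the decreasing rearrangement of $\mu\mapsto c(\pi\mu)$ on $(0,\infty)$.

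#### 3. The largest occupation

Lieb's sharp Hardy–Littlewood–Sobolev inequality [18] states that, for $F\ge0$ on $\mathbb R$,

$$\iint\frac{F(X)F(Y)}{|X-Y|^{1/2}}\,dX\,dY\le\frac{\Gamma(1/4)}{\Gamma(3/4)}\|F\|_{4/3}^2 .$$

Equality holds exactly for multiples, translates and dilates of $(1+X^2)^{-3/4}$.

Take $F=|f|\psi^{1/4}$ on $[-1,1]$, where $f$ is the normalized leading eigenfunction of (13). Hölder's inequality gives $\|F\|_{4/3}\le1$, and equality is excluded because $F$ has compact support. Therefore

$$a_0<C_0\frac{\Gamma(1/4)}{\Gamma(3/4)}=a_0^C .\tag{33}$$

For every trap in our class, then, $\lambda_0<\lambda_0^C$ once $N$ is large.

The constant in (33) cannot be lowered. Any probability density $\psi=h(X)\sqrt{1-X^2}/\pi$, with $h$ positive and analytic near $[-1,1]$, arises from a trap in our class. It suffices to take $dx=\sqrt h\,dX$ and $V=h\,(X^2-1)$ near the gas. Choose $h\propto(X^2+\epsilon^2)^{-1}$ and use $\sqrt\psi$ as a trial function. After the substitution $X\to\epsilon X$, the function $F=\psi^{3/4}$ tends to a normalized optimizer. Fatou's lemma then gives $a_0\to a_0^C$ as $\epsilon\to0$.

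## IV. Conclusion

Up to errors that vanish uniformly in $j$, a trap affects the occupation numbers of impenetrable bosons only through the coefficients $a_j$. The first correction for the low lying orbitals is the universal constant (6), as suggested in [6]. We have not evaluated this integral; the fits of [6] put it near $-0.57$.

Our argument does not identify the term after $b$. It also does not cover traps in which the gas breaks into several pieces.

## Appendix: Uniform asymptotics of the log-gas averages

We prove (18) and (19) by the Riemann–Hilbert method [19, 20], integrating in the exponent of the singularities as Krasovsky did [7]. The transformations and local solutions are standard. What must be added is uniformity as $X$ and $Y$ approach each other and the turning points.

### 1. The Riemann–Hilbert problem

Take either $n=N$ and $\gamma=0$, or $n=N-1$ and $0\le\gamma\le1$. Put $\kappa=N-n-\gamma$. On $J$ consider the weight

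$$w=e^{-NW}q,\qquad q(t)=|t-X|^\gamma|t-Y|^\gamma .$$

Below $\sigma_2,\sigma_3$ are Pauli matrices. The orthogonal polynomials for $w$ and their Cauchy transforms form a unimodular matrix $M(z)$, analytic off $J$, with [19]

$$M_+=M_-\begin{pmatrix}1&w\\0&1\end{pmatrix}\ \text{ on }J,\qquad M=(1+O(1/z))z^{n\sigma_3}\ \text{ at infinity}.$$

The correlation kernel of the $n$ particle log-gas with this weight is

$$K(t,t')=\frac{\sqrt{w(t)w(t')}}{2\pi i(t-t')}\big(M_+(t')^{-1}M_+(t)\big)_{21}.\tag{A1}$$

Comparing jumps and behaviour at infinity, we find

$$(M^{-1}M')_{11}(z)=\int_J\frac{K(t,t)}{z-t}\,dt .\tag{A2}$$

Set

$$\mathcal S=\omega^\kappa(z-X)^{\gamma/2}(z-Y)^{\gamma/2},\qquad T=2^{-\kappa\sigma_3}M\,(e^{-Ng}\mathcal S)^{\sigma_3}.$$

Then $T\to1$ at infinity. Continue $q$ analytically from each of the three intervals into which $X$ and $Y$ divide $(-1,1)$, and put $\theta=\mathcal S^2q^{-1}e^{2N\phi}$. Thus $|\theta|=|\omega|^{2\kappa}e^{2N\operatorname{Re}\phi}$. The jump of $T$ on $(-1,1)$ is

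$$\begin{pmatrix}\theta_+&1\\0&\theta_-\end{pmatrix}=\begin{pmatrix}1&0\\\theta_-&1\end{pmatrix}i\sigma_2\begin{pmatrix}1&0\\\theta_+&1\end{pmatrix}.$$

Open a lens about each interval and move the triangular factors to its boundary, keeping the name $T$. Let $\delta_t$ be the distance from $t$ to $\{\pm1,X,Y\}$. We choose the lens boundaries so that $|\operatorname{Im}t|\asymp\delta_{\operatorname{Re}t}$ and $\operatorname{Re}\phi(t)\le-c\sqrt{d_t}\,\delta_t$. This is possible because $\phi'=\nu\sqrt{z^2-1}/m$ with $m>0$ on $J$. The jump $i\sigma_2$ that remains on $(-1,1)$ is solved by

$$\mathcal N(z)=\Big(\frac{z-1}{z+1}\Big)^{\sigma_2/4}.$$

About each $z_0\in\{\pm1,X,Y\}$ take a disc whose radius $r_{z_0}$ is a small fixed multiple of the distance to the nearest of the other three points. The Airy solution at $\pm1$ [20] and the Bessel solution at $X,Y$ [21] have exactly the jumps and singularities of $T$ in these discs. They can be written as

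$$P=\mathcal N\,\vartheta^{-\sigma_3}F(\zeta)\,\vartheta^{\sigma_3},\qquad\zeta=-N(\phi(z)-\phi_\pm(z_0))\quad\text{for }\pm\operatorname{Im}z>0 .\tag{A3}$$

Here $\vartheta$ is $\omega^\kappa$ times a constant of modulus one in each half plane. The model solution $F$ depends on no parameter other than $\gamma$, and $F=1+O(1/\zeta)$ at infinity, uniformly in $\gamma$. By (17), $|\zeta|\ge cs$ on all four circles.

In the sector between the lenses above $X$ or $Y$, up to conjugation by a constant diagonal unitary matrix,

$$F=\sqrt{\frac\zeta2}\begin{pmatrix}I_-+I_+&K_--K_+\\I_--I_+&K_-+K_+\end{pmatrix}(\sqrt\pi\,e^{-\zeta})^{\sigma_3},$$

where $I_\pm$ and $K_\pm$ are the modified Bessel functions of order $(\gamma\pm1)/2$ at $\zeta$. As $\zeta\to0$ the two columns are $O(\zeta^{\gamma/2})$ and $O(\zeta^{-\gamma/2})$. Hence, for every matrix $Q$,

$$|(F^{-1}QF)_{11}-Q_{11}|\le C|Q|/(1+|\zeta|).\tag{A4}$$

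Also $(F^{-1}F')_{11}$ equals $\gamma/(2\zeta)+O(1)$ at zero and is $O(\zeta^{-2})$ at infinity. There is therefore a continuous function $\mu(\gamma)$ such that

$$-\operatorname{Re}\int_\zeta^\infty(F^{-1}F')_{11}\,d\zeta=\frac\gamma2\log|\zeta|+\mu(\gamma)+o(1),\qquad\zeta\to0 .\tag{A5}$$

### 2. The error estimate

Put $P=\mathcal N$ outside the discs, and let $R=TP^{-1}$. Its jump contour $\Sigma$ consists of the circles, together with the parts of the lens boundaries and of $J\setminus[-1,1]$ outside the discs. Write $R_+=R_-(1+\mathcal N\Delta\mathcal N^{-1})$.

On the circles $|\Delta|\le C/s$. Elsewhere $|\Delta(t)|\le Ce^{-cN\sqrt{d_t}\delta_t}\le Ce^{-cs\delta_t/r_{z_0}}$, where $z_0$ is the nearest of the four points. Thus

$$\sup_\Sigma|\Delta|+\int_\Sigma|\Delta(t)|\frac{|dt|}{\delta_t}\le\frac Cs .\tag{A6}$$

Since $\mathcal N$ is large near $\pm1$, the matrix $R$ need not be close to the identity. We estimate instead, for fixed $z\notin\Sigma$,

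$$Q(t)=\frac{\mathcal N(z)^{-1}R(z)^{-1}R(t)\mathcal N(t)}{t-z},\qquad Q_0(t)=\frac{\mathcal N(z)^{-1}\mathcal N(t)}{t-z}.$$

Cauchy's formula for $(R(z)^{-1}R(t)-1)/(t-z)$ gives

$$Q(t)-Q_0(t)=\frac1{2\pi i}\int_\Sigma Q_-(t')\Delta(t')\frac{\mathcal N(t')^{-1}\mathcal N(t)}{t'-t}\,dt'.\tag{A7}$$

After diagonalizing $\sigma_2$, the operator acting here on $Q_-\Delta$ is the Cauchy operator conjugated by $((t-1)/(t+1))^{\pm1/4}$. On an Ahlfors regular contour, the Cauchy operator is bounded on $L^2$ with any $A_2$ weight, with a bound depending only on the regularity and $A_2$ constants [22]. For $\Sigma$ and the weights $|(t-1)/(t+1)|^{\pm1/2}$, these constants are uniform in $X$, $Y$ and $N$. In the norm of $L^2(\Sigma)$, therefore,

$$\||\Delta|^{1/2}Q_-\|\le\||\Delta|^{1/2}Q_0\|+(C/s)\,\||\Delta|^{1/2}Q_-\| .$$

For $s\ge s_0$ the last term can be absorbed. Let $t\to z$ in (A7) and apply the Cauchy–Schwarz inequality. Bounding $|\mathcal N(z)^{-1}\mathcal N(t)|^2$ by the triangle inequality, we obtain

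$$|\mathcal N^{-1}R^{-1}R'\mathcal N|(z)\le C\int_\Sigma\frac{|\Delta(t)|}{|t-z|^2}\Big(1+\frac{|t-z|}{d_t}\Big)^{1/2}\Big(1+\frac{|t-z|}{d_z}\Big)^{1/2}|dt| .\tag{A8}$$

### 3. The case $\gamma=0$

Here one lens and the two discs at $\pm1$ suffice. With discs of fixed radius this is the analysis of [20], and $R=1+O(1/(N(1+|z|)))$ away from $\Sigma$. By (A2), the mean of $\Theta$ is then bounded on a contour around $J$.

The first column of $M$ is polynomial, so the maximum principle shows that it is $O(e^{N\operatorname{Re}g})$ on compact sets away from $[-1,1]$. By (A1) and Cauchy's estimates, $K_N$ and its derivatives are exponentially small on compact subsets of $J\setminus[-1,1]$.

For $n=N-1$ we have $M_{12}\sim iZ_N/(2\pi Z_{N-1}z^N)$ and $\mathcal N_{12}\sim i/(2z)$ at infinity, which gives

$$Z_N/Z_{N-1}=4\pi(1+O(1/N)).\tag{A9}$$

To prove (19), take $n=N$ and discs of radius $cd_X$. Then (A6) holds with $s=\bar\xi$ and $\delta_t=d_t$. For $z$ between $X$ and $Y$ we have $|t-z|\ge c(d_t+d_z)$ on $\Sigma$, so (A8) is $O(1/d_X)$. The same is true of $\mathcal N^{-1}\mathcal N'$, and hence

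$$T_+(Y)^{-1}T_+(X)=1+O(|X-Y|/d_X).$$

The first column of $\sqrt w\,M_+$ is $T_+(e^{-N\phi_+},e^{N\phi_+})^{\mathsf T}$, and $N\phi_+(X)=i\pi(\xi-N)$. Substitution in (A1) gives (19).

### 4. Integration in $\gamma$

Take $n=N-1$, and let $\mathcal L_\gamma(z)=\int\log|z-t|\,K(t,t)\,dt$. On the ray $z=X+i\tau$, $\tau>0$, which lies outside the lenses, (A2) gives

$$\mathcal L_\gamma(z)=N\operatorname{Re}g(z)-\log|\mathcal S(z)|+\kappa\log2-\operatorname{Re}\int_z^{X+i\infty}(T^{-1}T')_{11}\,dz ,\tag{A10}$$

where $T^{-1}T'=P^{-1}P'+P^{-1}R^{-1}R'P$.

On this ray $T$ does not depend on the choice of discs. We use the disc of radius $2r_X$ about $X$ when $\tau\le r_X$, and that of radius $r_X/2$ when $\tau>r_X$. Then $|t-z|\ge c(\delta_t+\tau)$ on $\Sigma$, while $d_t\ge\delta_t$ and $d_z\ge\tau$. By (A4), (A8) and (A6), the term containing $R'$ contributes to (A10) at most

$$C\int_\Sigma|\Delta(t)|\int_0^\infty\frac{d\tau}{(\delta_t+\tau)\sqrt{\delta_t\tau}}\,|dt|\le\frac Cs$$

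for each of the two contours.

For $\tau>r_X$ we have $(P^{-1}P')_{11}=(\mathcal N^{-1}\mathcal N')_{11}=0$. For $\tau\le r_X$, (A3) gives

$$(P^{-1}P')_{11}=(F^{-1}F')_{11}\,\zeta'+\big[(F^{-1}Q_1F)_{11}-(Q_1)_{11}\big],$$

where $Q_1=(\mathcal N\vartheta^{-\sigma_3})^{-1}(\mathcal N\vartheta^{-\sigma_3})'=O(1/d_X)$. Here $|\zeta|\asymp N\sqrt{d_X}\,\tau$. By (A4), the bracket therefore integrates to $O(\log\bar\xi/\bar\xi)=O(\log s/s)$. The integral of the first term is given by (A5), up to $O(1/s)$.

Now let $\tau\to0$ in (A10). Since $\zeta\sim\pi N\psi(X)\tau$, the terms in $\log\tau$ cancel, and uniformly in $\gamma$

$$\mathcal L_\gamma(X)=\frac N2W(X)+(1-\gamma)\log2+\frac\gamma2\log\frac{\pi N\psi(X)}{|X-Y|}+\mu(\gamma)+O\Big(\frac{\log s}s\Big).$$

The same holds with $X$ and $Y$ exchanged. Moreover

$$\partial_\gamma\log\big\langle|p(X)p(Y)|^\gamma\big\rangle=\mathcal L_\gamma(X)+\mathcal L_\gamma(Y).$$

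Integrating over $0\le\gamma\le1$, and using (16) and (A9), we obtain (18) with $C_0$ in (13) replaced by

$$C_1=\frac1{2\sqrt\pi}\exp\Big(2\int_0^1\mu(\gamma)\,d\gamma\Big).$$

To identify this constant, fix $X=0$ and $u$, and let $N\to\infty$. By (19) and (5) we get $\varrho(u)=C_1|u|^{-1/2}(1+O(\log|u|/|u|))$. The bound (4) for $\beta$ then forces $C_1=C_0$, and (18) is proved.
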